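\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,xspace}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\rs}[1]{{\upharpoonright}_{#1}}
\newcommand{\LPR}{\ensuremath{\mathrm{LPR}}\xspace}
\newcommand{\SPR}{\ensuremath{\mathrm{SPR}}\xspace}
\newcommand{\PR}{\ensuremath{\mathrm{PR}}\xspace}
\newcommand{\SR}{\ensuremath{\mathrm{SR}}\xspace}
\newcommand{\CLPR}{\textup{cost-LPR}\xspace}
\newcommand{\CSPR}{\textup{cost-SPR}\xspace}
\newcommand{\CPR}{\textup{cost-PR}\xspace}
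\newcommand{\CSR}{\textup{cost-SR}\xspace}
\newcommand{\BPHP}{\mathsf{bPHP}^m_n}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2.}\ }

\title{Size lower bounds for redundancy rules\\ in SAT and MaxSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Redundancy rules add clauses that hold without loss of generality. When new variables and deletion are forbidden, superpolynomial size lower bounds have been open already for \SPR in SAT [Buss-Thapen'21] and for \CSPR in MaxSAT [Bonacina~\textit{et al.}'25].

We prove exponential lower bounds for the strongest systems of both hierarchies: \SR, \CSR, and MaxSAT resolution combined with \CSR. On a family of 3-CNF formulas with $O(n)$ clauses the bound is $2^{\Omega(n)}$, which is optimal. Exponential bounds also hold for ordinary random $k$-CNF formulas, $k\ge3$, at every density between $20\ln n$ and a small power of $n$.

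We separate \SPR, \PR and \SR exponentially, and likewise their MaxSAT versions. We show that \CSR does not simulate MaxSAT resolution, even with new variables. We also give a \CSPR proof of the cost of the weak pigeonhole principle with linearly many steps, where previously \CSR was used.
\end{abstract}

\section{Introduction}

This paper is about the limits of proof systems that extend resolution with redundancy rules, and that use neither new variables nor clause deletion. For SAT these systems form a hierarchy $\LPR^-$, $\SPR^-$, $\PR^-$, $\SR^-$~\cite{HKB,BT}. Bonacina, Bonet, Buss and Lauria~\cite{BBBL} defined the MaxSAT counterparts \CLPR, \CSPR, \CPR and \CSR, and combined them with MaxSAT resolution~\cite{BLM}. They proved a linear width lower bound for \CSPR, and for \CSR a linear lower bound on the number of variables flipped by some step. They asked for \emph{size} lower bounds for \CSPR and stronger systems, and whether \CSR simulates MaxSAT resolution.

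We answer both questions. Our main result (Theorem~\ref{thm:main}) is an exponential size lower bound on random formulas for MaxSAT resolution $+$ \CSR, the strongest system of~\cite{BBBL}. The formulas have cost $\Omega(n)$, and it is hard to prove even that the cost is positive. The same bound holds for $\SR^-$ refutations. Our method also shows that the hierarchies from \SPR to \SR are strict, and that $\SR^-$ simulates neither Frege nor $\mathrm{DRAT}^-$ (Theorem~\ref{thm:hier}, Remark~\ref{rem:frege}). A separate argument shows that \CSR does not simulate MaxSAT resolution, even if it may introduce new variables (Theorem~\ref{thm:newvars}). On the side of upper bounds, we move the weak pigeonhole proof of~\cite{BBBL} from \CSR down to \CSPR, the lowest level at which it can exist (Theorem~\ref{thm:php}).

The closest earlier lower bounds are for SAT. Buss and Thapen~\cite{BT} proved one for $\LPR^-$, also called $\mathrm{RAT}^-$, and Yolcu~\cite{Yol} proved one for set-blocked clauses. Both use the bit pigeonhole principle, which is easy for $\SPR^-$. To our knowledge no superpolynomial bound was known for $\SPR^-$ or \CSPR. Buss and Thapen asked whether $\SPR^-$ simulates Frege, and they suggested 3-XOR formulas as candidate hard examples. Chi~\cite{Chi} recently showed that sparse 3-XOR formulas are easy when deletion is allowed.

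We show that random formulas are \emph{rigid}: a substitution that preserves the formula, as far as local reasoning can tell, acts as the identity. A narrow redundant clause is then already a local consequence of the formula, and a restriction removes the wide clauses. Several ingredients come from resolution and polynomial calculus lower bounds: expansion~\cite{CS,BW}, families of locally consistent assignments~\cite{AD}, closures~\cite{AR}, and greedy restrictions~\cite{CEI,BW}. Asymmetric formulas were used against symmetry and homomorphism rules by Urquhart~\cite{Urq} and Szeider~\cite{Sze}. The additional difficulty with \SR is that its substitutions need only preserve the formula conditionally, and that they may assign or identify variables.

At constant density our lower bound needs a balanced model, in which every literal has many occurrences. In the usual model it needs density at least $20\ln n$. For XOR formulas a logarithmic density is necessary (Proposition~\ref{prop:sparse}). For CNF formulas the usual model at constant density remains open.

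\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lower} proves the main lower bound. Section~\ref{sec:upper} gives short proofs for parity systems and for the pigeonhole principle. Section~\ref{sec:sep} contains the separations, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Substitutions and unit propagation}
A \emph{substitution} maps variables to literals or to $0,1$, and $(\sigma\circ\tau)(x)=\sigma(\tau(x))$. A partial assignment is a substitution that fixes the variables outside its domain. We write $C\rs\sigma$ for the image of a clause $C$, and say that $\sigma$ \emph{satisfies} $C$ if the image is $1$ or tautological. The formula $\Gamma\rs\sigma$ consists of the images of the clauses of $\Gamma$ that are not satisfied. The least assignment falsifying $C$ is $\ol C$, which we also view as a set of unit clauses. We write $\Gamma\vdash_1\Gamma'$ if unit propagation refutes $\Gamma\cup\ol E$ for every $E\in\Gamma'$. If unit propagation refutes $\Gamma$, then it refutes every $\Gamma\rs\sigma$~\cite[Fact 1.3]{BT}.

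\paragraph*{Redundancy rules}
A clause $C$ is \SR with respect to $\Gamma$, with \emph{witness} $\sigma$, if
\begin{equation}\label{eq:red}
\Gamma\rs{\ol C}\ \vdash_1\ (\Gamma\cup\{C\})\rs\sigma .
\end{equation}
It is \PR if $\sigma$ is a partial assignment, \SPR if also $\dom(\sigma)=\Var(C)$, and \LPR if also $\sigma$ differs from $\ol C$ in exactly one variable. For such a rule $P$, a $P^-$ refutation derives $\bot$ by resolution, weakening and $P$, using only the variables of the input. We may assume the same of the witnesses, by setting all other variables to $0$. Our lower bounds count only the number of steps.

\paragraph*{MaxSAT}
We follow~\cite{BBBL}. An instance $\Gamma$ consists of hard clauses, and of a clause $E\lor b_E$ for each soft clause $E$, where $b_E$ is a fresh \emph{blocking variable}. If all clauses of $F$ are soft, we call this instance $F^b$. The cost of a total assignment is the number of blocking variables it sets to $1$, and $\cost(\Gamma)$ is the least cost of an assignment satisfying $\Gamma$. The rule cost-$P$ is the rule $P$ with the additional \emph{cost condition}
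\begin{equation}\label{eq:cost}
\cost(\tau\circ\sigma)\le\cost(\tau)\qquad\text{for every total }\tau\supseteq\ol C .
\end{equation}
The calculus cost-$P$ uses resolution, weakening and this rule, without new variables. Its steps preserve the cost. It proves $\cost(\Gamma)\ge t$ by deriving $t$ blocking variables as unit clauses. It proves equality by also deriving the negations of the others.

\emph{MaxSAT resolution} keeps a set of hard clauses, initially $\Gamma$, and a multiset of soft clauses, initially the units $\ol{b_E}$. It may apply resolution to hard clauses, copy a hard clause into the soft ones, split a soft clause $C$ into $C\lor x$ and $C\lor\ol x$, or merge such a pair into $C$. It proves $\cost(\Gamma)\ge t$ by reaching $t$ soft copies of $\bot$. \emph{MaxSAT resolution $+$ cost-$P$} may also apply cost-$P$ to the hard clauses.

\paragraph*{Random formulas}
Fix $k\ge3$ and variables $x_1,\dots,x_n$. Let $m=\Delta n$, where $\Delta$ is the \emph{density}. We draw clauses $D_1,\dots,D_m$, each made of a \emph{head} literal and a \emph{tail} of $k-1$ literals. The tails are independent, and uniform subject to the $k$ variables of a clause being distinct.

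In the \emph{usual model} the heads are independent and uniform too, so the $D_j$ are independent uniform $k$-clauses. In the \emph{balanced model} the heads are any fixed sequence in which each literal occurs between $\Delta/4$ and $\Delta$ times.

A \emph{random $k$-CNF} has the constraints $P_j=D_j$. In a \emph{random $k$-XOR}, the constraint $P_j$ says that an odd number of the literals of $D_j$ are true. In both cases $F$ is the canonical CNF encoding of $P_1,\dots,P_m$, so that $D_j\in F$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$.

\section{Size lower bounds}\label{sec:lower}

\begin{thm}\label{thm:main}
For every $k\ge3$ there are constants $c$ and $\Delta_0$ such that the following holds. Let $\Delta_0\le\Delta\le n^{1/(10c)}$. Let $F$ be a random $k$-CNF, or a random $k$-XOR with $k$ odd, in the balanced model. With high probability $\cost(F^b)>20n$, and each of the following needs at least $\exp(n/\Delta^c)$ steps:
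\begin{enumerate}
\item an $\SR^-$ refutation of $F$;
\item a proof of $\cost(F^b)\ge1$ in \CSR, or in MaxSAT resolution $+$ \CSR.
\end{enumerate}
The same holds in the usual model if in addition $\Delta\ge20\ln n$.
\end{thm}

For constant $\Delta$ the bound is $2^{\Omega(n)}$. This is optimal: $F^b$ then has $O(n)$ variables, and the completeness proof for \CSPR~\cite[Theorem 4.5]{BBBL} takes $2^{O(n)}$ steps.

The proof occupies this section. We work in the balanced model, and all estimates are uniform in the choice of heads. We use three facts about the constraints:
\begin{itemize}
\item $P_j$ implies $D_j$;
\item a violated $P_j$ becomes true when any one of its variables is flipped;
\item $P_j$ is true when exactly one, or all, of the literals of $D_j$ are true.
\end{itemize}

A set of variables is \emph{$a$-small} if its size is at most $n/\Delta^a$. An assignment is $a$-small if its domain is. We put
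\[
r=n/\Delta^7,\qquad L=192k^2,\qquad A=3^{L+2}.
\]
The remaining constants are chosen in this order: a small $\gamma>0$; then $a_1=8A^{\lceil1/\gamma\rceil}+1$ and $c=(A+1)(a_1+1)+1$; then a large $\Delta_0$. Note that $n/\Delta^a\ge n^{9/10}$ for all $a\le c$.

\subsection{Properties of random formulas}

For $J\subseteq[m]$, let $\Var(J)$ be the set of variables of the clauses $D_j$ with $j\in J$. For a set $Y$ of variables, let $N(Y)$ consist of $Y$ and the variables of all $D_j$ that meet $Y$. The \emph{bundle} $B_\ell$ of a literal $\ell$ is the set of the first $8k$ indices $j$ such that $D_j$ has head $\ell$. Bundles are pairwise disjoint.

\begin{lem}\label{lem:random}
With high probability all of the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item If $|J|\le r$, then $|\Var(J)|\ge(k-\frac76)|J|$.
\item The sets $J$ with $|J|\le L$ and $|\Var(J)|\le(k-1)|J|$ together involve a set $X_0$ of at most $\sqrt n$ variables.
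\item $|N(Y)|\le\Delta^2\sqrt{n|Y|}$ for every $Y$.
\item Every set of at least $\gamma n$ literals contains $D_j$ for more than $20n$ indices $j$.
\item Every nonempty set $S$ of at most $3\gamma n$ variables contains some $x$ such that fewer than $2k$ clauses of $B_x\cup B_{\ol x}$ have a tail meeting $S$.
\item Let $f$ be any partial map from variables to variables whose fibers have size at most $n^{1/4}$. At most $20n$ indices $j$ with $\Var(D_j)\subseteq\dom(f)$ satisfy one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f(x)\in\{y,f(y)\}$ for some distinct $x,y\in\Var(D_j)$;
\item $f(\Var(D_j))=\Var(D_i)$ for some $i\ne j$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
We reveal the tail literals one at a time. Given the past, the next variable lies in a specified set $Y$ with probability at most $2|Y|/n$.

\emph{(R1) and (R2).} Let $\delta\in\{0,\frac16\}$ and $1\le t\le r$. At most $\binom nu\binom{2\Delta u}{t}\le(en/u)^u(2e\Delta)^t$ sets $J$ of size $t$ have exactly $u$ head variables. If such a set has $|\Var(J)|\le(k-1-\delta)t$, then at least $u+\delta t$ of its tail positions repeat a head variable or an earlier tail variable. This has probability at most $2^{kt}(2kt/n)^{u+\delta t}$. Since $(2ekt/u)^u\le e^{2kt}$, the expected number of such sets of size $t$ is at most
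\[
t\,\bigl(K\Delta(t/n)^\delta\bigr)^t ,
\]
where $K$ depends only on $k$. For $\delta=\frac16$ the base is at most $K(t/n)^{1/42}\le K\Delta^{-1/6}\le\frac12$. So the sum over $t$ is $o(1)$, which gives (R1). For $\delta=0$ the sum over $t\le L$ is $O(\Delta^L)=O(n^{1/10})$, and Markov's inequality gives (R2).

\emph{(R3).} Let $|Y|=yn\ge1$ and $t=16k\sqrt y\,m$. The probability that at least $t$ tails meet $Y$ is at most $(2ekym/t)^t\le e^{-t}$. There are at most $(e/y)^{yn}\le e^{2\sqrt y\,n}$ sets of this size. The total failure probability is therefore at most $ne^{-\sqrt n}$. At most $2\Delta yn$ heads meet $Y$, so $|N(Y)|\le k(t+2\Delta yn)\le\Delta^2\sqrt y\,n$.

\emph{(R4).} Fix the set of literals. At least $\gamma\Delta n/4$ heads lie in it, and each tail lies in it with probability at least $(\gamma/4)^{k-1}$. For large $\Delta_0$ the expected number of clauses inside it is at least $50n$. By the Chernoff bound the claim fails with probability at most $e^{-6n}$, and there are $4^n$ sets.

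\emph{(R5).} A fixed $S$ of size $sn$ fails with probability at most $(2^{16k}(2ks)^{2k})^{sn}$. There are at most $(e/s)^{sn}$ such sets. For small $\gamma$ the product is at most $s^{sn}$, and $\sum_{1\le t\le3\gamma n}(t/n)^t=o(1)$.

\emph{(R6).} Fix $f$ and reveal $D_1,\dots,D_m$ in order. Given the earlier clauses, (a) has probability $O(n^{-3/4})$. For each $i<j$, (b) has probability at most $(2kn^{-3/4})^{k-1}=O(n^{-3/2})$. So (a), or (b) with some $i<j$, has conditional probability at most $p=n^{-2/5}$. It occurs for $10n$ indices with probability at most $\binom m{10n}p^{10n}\le(\Delta p)^{10n}\le n^{-3n}$. Revealing the clauses in reverse order gives the same bound for (b) with $i>j$. There are at most $(n+1)^n$ maps $f$.
\end{proof}

From now on we fix a formula with these properties.

\subsection{Consistent assignments}

An assignment that satisfies many clauses twice over can be changed locally, and a redundancy rule could exploit this. We exclude such assignments by adding, for each literal $\ell$, the constraint
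\[
\Phi_\ell:\quad\text{if $\ell$ is true, then at least $2k$ clauses of $B_\ell$ have a false tail.}
\]
These constraints are used only in the analysis and are not part of $F$.

\begin{defi}
A total assignment \emph{respects} $J\subseteq[m]$ if it satisfies $P_j$ for all $j\in J$, and $\Phi_\ell$ for all bundles $B_\ell\subseteq J$. A set $J$ is an \emph{obstruction} to a partial assignment $\alpha$ if no total extension of $\alpha$ respects $J$. We call $\alpha$ \emph{consistent} if it has no obstruction of size at most $r$. A consistent $\alpha$ \emph{forces} a formula $\varphi$ if every consistent extension of $\alpha$ that assigns $\Var(\varphi)$ satisfies $\varphi$.
\end{defi}

Subassignments of consistent assignments are consistent. Whatever $\alpha$ forces is also forced by its consistent extensions.

We need a replacement for the boundary of a set of clauses. Fix $J$ and a set $X$ of variables. A variable is \emph{private} if it occurs in exactly one clause of $J$. A tail is \emph{free} if all its variables are private and outside $X$. An index $j\in J$ is \emph{$X$-loose in $J$} in either of two cases:
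\begin{enumerate}[label=(\roman*)]
\item $j$ lies in no bundle contained in $J$, and $D_j$ has a private variable outside $X$;
\item $j$ lies in a bundle contained in $J$, its tail is free, and at least $2k$ tails of this bundle are free.
\end{enumerate}
Let $\lambda_X(J)$ be the number of $X$-loose indices in $J$. It does not increase when $X$ grows.

\begin{lem}\label{lem:loose}\leavevmode
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
\item $\lambda_X(J\cup J')\le\lambda_X(J)+\lambda_X(J')$, and $\lambda_X(J)\le\lambda_{X\cup Q}(J)+8k|Q|$.
\item If $J$ is an inclusion-minimal obstruction to $\alpha$, then $\lambda_{\dom(\alpha)}(J)=0$.
\item $|\Var(J)\setminus X|\le(k-\frac43)|J|+2\lambda_X(J)$.
\item If $|J|\le r$, then $|J|\le6|X|+12\lambda_X(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(L1).} A loose index stays loose in every subset that contains it. Indeed it keeps a private variable outside $X$, and free tails stay free. For the second claim, adding one variable to $X$ affects at most one clause or one bundle.

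\emph{(L2).} Suppose $j$ is loose, and let $\tau\supseteq\alpha$ respect $J\setminus\{j\}$. In case (i), flip a private variable of $D_j$ outside $\dom(\alpha)$ if $P_j$ is violated. In case (ii), let $j\in B_\ell$. If $\tau(\ell)=1$, make all free tails of $B_\ell$ false. This satisfies $\Phi_\ell$ and the constraints of those clauses. If $\tau(\ell)=0$, then $\Phi_\ell$ holds, and we flip a tail variable of $D_j$ if $P_j$ is violated. No other constraint of $J$ mentions a changed variable. So some extension of $\alpha$ respects $J$, a contradiction.

\emph{(L3).} Each variable of $\Var(J)\setminus X$ divides a unit of weight equally among the clauses of $J$ that contain it. A clause lying in no bundle contained in $J$ receives at most $k$. If it is not loose, it receives at most $k/2\le k-\frac43$.

Now take a bundle contained in $J$. Its heads receive at most $1$ in total. If it has no loose index, more than $6k$ of its tails are not free, and each of these receives at most $k-\frac32$. The bundle then receives at most $1+8k(k-1)-3k\le8k(k-\frac43)$. Otherwise it has at least $2k$ loose indices, and it receives at most $1+8k(k-1)\le8k(k-\frac43)+4k$. Summing proves the claim.

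\emph{(L4).} Combine (L3) with (R1).
\end{proof}

By (L2) and (L4), a minimal obstruction to $\alpha$ of size at most $r$ has size at most $6|\dom(\alpha)|$. In particular the empty assignment is consistent. It forces every clause of $F$ and every $\Phi_\ell$.

\begin{lem}\label{lem:ext}
Let $\alpha$ be consistent.
\begin{enumerate}
\item If $\dom(\alpha)\subseteq Y$ and $|Y|\le r/12$, then $\alpha$ has a consistent extension with domain $Y$.
\item Suppose $\alpha$ forces formulas that together imply $\psi$, and that $\alpha$, these formulas and $\psi$ involve at most $r/12$ variables. Then $\alpha$ forces $\psi$. In particular $\psi\neq\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
For item 1, add one variable at a time. If both values were inconsistent, each would have an obstruction of size at most $6|Y|\le r/2$. Their union would be an obstruction, of size at most $r$, to the current assignment. For item 2, take a consistent extension of $\alpha$ to $\Var(\psi)$ and extend it further to all the variables involved.
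\end{proof}

We apply Lemma~\ref{lem:ext} only to unions of at most ten $8$-small sets, so its size hypothesis will always hold. The next lemma says that a small assignment has no effect outside a small region.

\begin{lem}[locality]\label{lem:local}
Every $8$-small set $X$ has a superset $X^+$ with the following properties.
\begin{enumerate}
\item If $X$ is $(Aa)$-small and $8\le a<c$, then $X^+$ is $a$-small.
\item Let $\alpha$ be consistent with $\dom(\alpha)\subseteq X$. Let $\eta$ assign a set $Q$ of at most $k$ variables outside $X^+$. Then $\alpha\cup\eta$ is consistent, unless for some $j$ we have $Q=\Var(D_j)$ and $\eta$ violates $P_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J^*$ be a largest set with $|J^*|\le r$ and $\lambda_X(J^*)\le|J^*|/24$. By (L4), $|J^*|\le12|X|$. Put
\[
Y=X\cup\Var(J^*),\qquad X^+=N^L(Y)\cup X_0 .
\]
If $X$ is $(Aa)$-small, then $Y$ is $(3^{L+1}a)$-small. By (R3), $N$ maps $(3a')$-small sets to $a'$-small sets for $a'\ge4$. Hence $N^L(Y)$ is $(3a)$-small, and (R2) gives item 1.

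For item 2, let $J$ be a minimal obstruction to $\alpha\cup\eta$ with $|J|\le r$. Then $\lambda_{X\cup Q}(J)=0$, so $|J|\le6(|X|+k)$ and $\lambda_X(J)\le8k^2$. Thus $|J\cup J^*|\le r$ and $\lambda_X(J\cup J^*)\le8k^2+|J^*|/24$. The maximality of $J^*$ now gives $|J\setminus J^*|<L$.

The clauses of $J$ meet $Q$, because $\alpha$ is consistent. They are connected through shared variables. Otherwise, by minimality, we could respect the components separately, as each bundle contained in $J$ lies in one component. If $J$ met $Y$, a shortest chain of clauses of $J$ from $Q$ to $Y$ would use no clause of $J^*$. It would have fewer than $L$ clauses, so $Q$ would meet $X^+$. Hence $J$ does not meet $Y$, and $|J|<L$.

Since $Q$ avoids $X_0$, we have $|\Var(J)|\ge(k-1)|J|+1$. Then (L3), applied to $X\cup Q$, gives $|J|\le3(k-1)$. So $J$ contains no bundle, and all its private variables lie in $Q$. Counting occurrences of variables,
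\[
k|J|\ \ge\ 2|\Var(J)|-k\ \ge\ 2(k-1)|J|+2-k .
\]
Therefore $J=\{j\}$ for some $j$. Then $Q=\Var(D_j)$, and $\eta$ violates $P_j$.
\end{proof}

\subsection{Rigidity}

\begin{lem}[rigidity]\label{lem:rigid}
Let $\alpha$ be consistent and $a_1$-small, and let $\sigma$ be a substitution on $x_1,\dots,x_n$. If $\alpha$ forces $D_j\rs\sigma$ for every $j$, then $\alpha$ forces $x\leftrightarrow\sigma(x)$ for every variable $x$.
\end{lem}

\begin{proof}
When $\sigma(x)$ is not a constant, let $f(x)$ be its variable. Let $Y_0$ consist of $\dom(\alpha)$ and the at most $n^{3/4}$ variables with more than $n^{1/4}$ preimages under $f$. Put $q=\lceil1/\gamma\rceil$ and $Y_{i+1}=Y_i^+$ for $i<q$. By Lemma~\ref{lem:local}, $Y_i$ is $(8A^{q-i})$-small. The $q$ sets $f^{-1}(Y_{i+1}\setminus Y_i)$ are disjoint, so we can fix $i<q$ with
\begin{equation}\label{eq:layer}
|f^{-1}(Y_{i+1}\setminus Y_i)|\le\gamma n .
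\end{equation}

\step{1}{Fewer than $\gamma n$ variables are mapped to constants or into $Y_i$}
Extend $\alpha$ to a consistent $\beta$ with domain $Y_i$. Each variable in question has a literal that $\beta\circ\sigma$ maps to $0$. If there were $\gamma n$ of them, then by (R4) $\beta$ would falsify some $D_j\rs\sigma$. This contradicts the hypothesis.

\step{2}{Fewer than $\gamma n$ variables are moved and land outside $Y_{i+1}$}
Let $R$ be the set of $x\in\dom(f)$ with $\sigma(x)\ne x$ and $f(x)\notin Y_{i+1}$. Suppose $|R|\ge\gamma n$. By (R4), and by (R6) for the restriction of $f$ to $R$, some $D_j$ has all its variables in $R$ and satisfies neither (a) nor (b).

Since (a) fails, $D_j\rs\sigma$ is a clause on $k$ distinct variables outside $Y_i^+$. Let $\eta$ be the least assignment falsifying it. By hypothesis $\alpha\cup\eta$ is inconsistent. By Lemma~\ref{lem:local}, $\eta$ violates a constraint whose set of variables is $f(\Var(D_j))$. Since (b) fails, this constraint is $P_j$. Since (a) fails, $f$ then fixes every variable of $D_j$. These variables lie in $R$, so $\sigma$ negates each of them. Thus $\eta$ makes all literals of $D_j$ true and satisfies $P_j$, a contradiction.

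\step{3}{No exceptions remain}
Let $S$ be the set of $x$ such that $\alpha$ does not force $x\leftrightarrow\sigma(x)$. By \eqref{eq:layer} and Steps 1 and 2, $|S|\le3\gamma n$. Suppose $S\neq\emptyset$, and take $x\in S$ as in (R5). There is a consistent $\beta\supseteq\alpha$ with $\beta(x)\ne\beta(\sigma(x))$. By Lemma~\ref{lem:ext} we may assume that $\beta$ assigns all variables of $\Var(B_x\cup B_{\ol x})$ and their images under $f$.

Let $\ell$ be the literal of $x$ that $\beta$ makes true. Since $\beta$ satisfies $\Phi_\ell$, at least $2k$ tails of $B_\ell$ are false. One of them, say that of $D_j$, avoids $S$. So $\beta\circ\sigma$ agrees with $\beta$ on this tail, and it disagrees with $\beta$ on the head $\ell$. Hence $\beta$ falsifies $D_j\rs\sigma$, a contradiction.
\end{proof}

\subsection{From rigidity to size}

We state the size argument for formulas with extra variables. This covers blocking variables and also the gadgets of Section~\ref{sec:sep}. Let $G$ be a CNF of bounded width. Let $\zeta$ map its variables to constants and literals over $x_1,\dots,x_n$, with $G\rs\zeta\subseteq F$.

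\begin{defi}
A witness $\sigma$ for a clause $C$ is \emph{inert} if the following holds. Whenever a consistent $a_1$-small $\alpha$ falsifies $C\rs\zeta$ and forces every clause of $G\rs{\zeta\circ\sigma}$, it also forces $\zeta(v)\leftrightarrow\zeta(\sigma(v))$ for every variable $v$ of $G$.
\end{defi}

\begin{lem}\label{lem:size}
Let $C_1,\dots,C_s$ be clauses over $\Var(G)$ with $C_s\rs\zeta=\bot$. Suppose that each $C_i$ is either satisfied by $\zeta$, or has an inert witness $\sigma_i$ with
\begin{equation}\label{eq:weak}
G\cup\{C_1,\dots,C_{i-1}\}\cup\ol{C_i}\ \vdash_1\ (G\cup\{C_i\})\rs{\sigma_i}.
\end{equation}
Then more than $2\exp(n/\Delta^c)$ of the $C_i$ are not satisfied by $\zeta$.
\end{lem}

Condition \eqref{eq:weak} follows from \eqref{eq:red}. A resolvent, a weakening or a copy of earlier clauses satisfies it with the identity as witness, and the identity is inert.

\begin{proof}
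Suppose not. Put $W=n/\Delta^{a_1+1}$ and $t=\lfloor n/\Delta^{A(a_1+1)}\rfloor$. If $\zeta$ does not satisfy $C_i$ and $C_i\rs\zeta$ has more than $2W$ literals, call $C_i\rs\zeta$ \emph{wide}.

We first build a consistent $\rho$ that satisfies all wide clauses. Start with the empty assignment. While $|\dom(\rho)|\le t$, the set $\dom(\rho)^+$ has at most $W$ variables, so every wide clause has more than $W$ literals outside it. Some literal outside it therefore occurs in at least a fraction $W/2n$ of the wide clauses not yet satisfied. Set this literal to true. By Lemma~\ref{lem:local}, $\rho$ stays consistent. After $t$ rounds at most $2\exp(n/\Delta^c-tW/2n)<1$ wide clauses remain.

We now show by induction on $i$ that $\rho$ forces $C_i\rs\zeta$. For $i=s$ this is a contradiction. Suppose it first fails at $i$, and write $\sigma=\sigma_i$. Then $C_i\rs\zeta$ is not wide. So $\alpha=\rho\cup\ol{C_i\rs\zeta}$ is consistent and has at most $3W$ variables, which makes it $a_1$-small.

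\emph{Claim. Let $\beta\supseteq\alpha$ be consistent and $8$-small, and let $E\in G\cup\{C_i\}$. Then $\beta$ does not force all of the $\zeta(\sigma(\ell))$, $\ell\in E$, to be false.}

Suppose it does. Then $\sigma$ does not satisfy $E$. Apply $\zeta$ to the unit propagation refutation given by \eqref{eq:weak}. We obtain a unit propagation refutation of
\[
\Theta=(G\cup\{C_1,\dots,C_{i-1}\})\rs\zeta
\]
together with unit clauses that $\beta$ forces. Every clause of $\Theta$ has a subclause with at most $2W$ literals that $\rho$ forces. For a wide clause this is a single true literal. For any other clause it is the clause itself, by induction or because it lies in $F$. Apply Lemma~\ref{lem:ext}(2) to these subclauses, one propagation at a time. It shows that $\beta$ forces every propagated literal, and that no conflict occurs. This proves the claim.

By the claim, $\alpha$ forces $E\rs{\zeta\circ\sigma}$ for every $E\in G$. Otherwise a consistent extension by boundedly many variables would falsify it. Since $\sigma$ is inert and $\alpha$ falsifies $C_i\rs\zeta$, it follows that $\alpha$ forces $\zeta(\sigma(\ell))$ to be false for every $\ell\in C_i$. This contradicts the claim for $\beta=\alpha$ and $E=C_i$.
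\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A total assignment falsifies $n$ literals, so by (R4) it falsifies more than $20n$ of the $D_j$. Hence $\cost(F^b)>20n$.

For item 1, take $G=F$ and let $\zeta$ be the identity. Every witness is inert by Lemma~\ref{lem:rigid}, and Lemma~\ref{lem:size} applies.

For item 2, take $G=F^b$, and let $\zeta$ set all blocking variables to $0$. List the initial soft clauses, which $\zeta$ satisfies. Then list all hard and soft clauses in the order in which they are derived, up to the first blocking unit clause or soft $\bot$. Its image under $\zeta$ is $\bot$. Each step contributes at most two clauses, so it suffices to show that \CSR witnesses are inert.

Let $C$ have witness $\sigma$, and let $\alpha$ be as in the definition of inertness. For every total $\tau\supseteq\alpha$ on $x_1,\dots,x_n$, the assignment $\tau\circ\zeta$ extends $\ol C$ and has cost $0$. By \eqref{eq:cost}, $\tau\circ\zeta\circ\sigma$ has cost $0$ too. So $\alpha$ forces $\zeta(\sigma(b_E))$ to be false for every $E\in F$, as inertness requires. It follows that $\alpha$ forces $E\rs{\zeta\circ\sigma}$. Lemma~\ref{lem:rigid} now gives the required equivalences for $x_1,\dots,x_n$.

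Finally, consider the usual model with $\Delta\ge20\ln n$. By the Chernoff bound, the heads fail to be balanced with probability at most $4ne^{-\Delta/16}=o(1)$. Conditioning on the heads gives the balanced model.
\end{proof}

\begin{rem}
The right side of \eqref{eq:weak} contains no earlier derived clause. Hence the lower bounds remain true if derived clauses may be deleted, provided the input clauses are kept.
\end{rem}

\section{Short proofs}\label{sec:upper}

\subsection{Parity systems}

We refute parity systems with few extension variables. Sorting was used for a related purpose by Chew and Heule~\cite{CH}. Using input variables as extension variables goes back to~\cite{BT}.

\begin{lem}\label{lem:parity}
Let $d\ge3$. An unsatisfiable system of $m$ parity equations of width $3$ can be refuted as follows. First define $O((m\log m)/d)$ new variables, each as a parity of at most $d+1$ earlier variables. Then apply $m^{O(1)}2^{O(d)}$ resolution steps. Only a subsystem that sums to $0=1$ is used.
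\end{lem}

\begin{proof}
Place the equations of such a subsystem at the leaves of a balanced binary tree. For a node $v$, list the occurrences of variables in the equations below $v$, sorted by variable and then by equation. For each positive multiple $t$ of $d$ up to the length of the list, define $y_{v,t}$ as $y_{v,t-d}$ plus the next $d$ entries, where $y_{v,0}=0$. Each level of the tree uses at most $3m/d$ new variables.

The sum $S_{v,t}$ of the first $t$ entries is now written with at most $d$ variables. The step equation ``$S_{v,t+1}=S_{v,t}+{}$entry $t+1$'' is either an identity or a definition. If $v$ has children $u$ and $u'$, every prefix of its list is the merge of a prefix of each child. The equation $S_{v,t}=S_{u,t_1}+S_{u',t_2}$ then follows from the one for $t-1$ and two step equations.

Going up the tree, we derive that the total at each node equals the sum of the right sides below it. At the root this sum is $1$. But the entries of the root list come in equal pairs, so we also derive $S_{v,2t}=0$ at the root, by induction on $t$. There are $O(m\log m)$ deductions, each on $O(d)$ variables. Each takes $2^{O(d)}$ resolution steps.
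\end{proof}

A definition $y\leftrightarrow g(\vec u)$ is added one clause at a time. For each value $\vec a$ there is a clause $C_{\vec a}$ saying that $\vec u=\vec a$ implies $y=g(\vec a)$. The witness $\{\vec u\mapsto\vec a,\ y\mapsto g(\vec a)\}$ satisfies all clauses of the definition. So if $y$ occurs nowhere else, these are \LPR steps.

The next result shows that the density hypothesis for the usual model in Theorem~\ref{thm:main} is optimal for 3-XOR, up to the constant factor.

\begin{prop}\label{prop:sparse}
In the usual model with $2\le\Delta\le(\ln n)/13$, a random 3-XOR has with high probability an $\SR^-$ refutation of size $n^{O(e^{6\Delta})}$. This is at most $e^{\sqrt n}$, and it is polynomial for constant $\Delta$.
\end{prop}

\begin{proof}
The system is satisfiable with probability at most $2^{n-m}$. Call an equation \emph{special} if its two tail variables occur in no other equation. The expected number of special equations is $(1-o(1))me^{-6\Delta}$, and changing one equation changes this number by $O(1)$. By the bounded differences inequality, with high probability there are at least $me^{-6\Delta}/2$ of them. A subsystem that sums to $0=1$ contains none.

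Apply Lemma~\ref{lem:parity} with $d=O(e^{6\Delta}\log n)$, chosen so that there are no more new variables than special equations. For each new variable, use a tail variable $y$ of its own special equation, and let $y'$ be the other tail variable. Add each $C_{\vec a}$ with the witness above, extended by $y'\mapsto\ol{y'}$. Compared with $\ol{C_{\vec a}}$, this flips both $y$ and $y'$, so it preserves the special equation. Hence \eqref{eq:red} holds.
\end{proof}

\subsection{The weak pigeonhole principle}

For $m>n\ge1$, the instance $\BPHP$ has the clauses $T_i=\bigvee_{j\in[n]}p_{i,j}\lor b_i$ for $i\in[m]$, and $\ol{p_{i,j}}\lor\ol{p_{i',j}}\lor b_{i,i',j}$ for $i<i'$ and $j\in[n]$. A polynomial \CSR proof of its cost is given in~\cite[Theorem 6.3]{BBBL}. A short pigeonhole proof with different MaxSAT rules appears in~\cite{BBL}.

\begin{thm}\label{thm:php}
\CSPR proves $\cost(\BPHP)=m-n$ in $O(m^2n)$ steps. \CLPR cannot prove $\cost(\BPHP)\ge1$.
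\end{thm}

\begin{proof}
We use two observations. First, a clause that contains another clause of the database can be ignored on the right side of \eqref{eq:red}. Second, let $C$ be \CPR, with a witness $\sigma$ that satisfies $C$ and assigns $\Var(C)$ and at most two more variables. Then $\sigma$ is a \CSPR witness for each of the at most four extensions of $C$ to $\dom(\sigma)$. Resolving these gives $C$, and all intermediate clauses contain $C$. This is the discrepancy argument of~\cite{BT}. All witnesses below are of this kind, and the swap in Step 1 follows~\cite{HKB}.

Derive each $\ol{b_{i,i',j}}$ with the witness $\{b_{i,i',j}=0,\ p_{i,j}=0,\ b_i=1\}$. It satisfies every clause it touches and does not increase the cost. Resolution then gives all clauses $\ol{p_{i,j}}\lor\ol{p_{i',j}}$.

We proceed in rounds $t=1,\dots,n$. At the start of round $t$ we have the units $\ol{b_i}$ for $i<t$, and $\ol{p_{i,j}}$ for $i\ne j$ with $\min(i,j)<t$. These subsume all clauses derived in earlier rounds.

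\step{1}{Derive $\ol{p_{i,t}}\lor\ol{p_{t,j}}$ for $i,j>t$}
Use the witness $\{p_{i,t}=p_{t,j}=0,\ p_{t,t}=p_{i,j}=1\}$. The clauses that it touches but does not satisfy become $\ol{p_{i',t}}$ or $\ol{p_{i',j}}$, with $i'\notin\{i,t\}$. These also arise from setting $p_{i,t}=p_{t,j}=1$.

\step{2}{Derive $\ol{p_{i,t}}\lor\ol{b_t}$ for $i>t$}
Use $\{p_{i,t}=b_t=0,\ p_{t,t}=b_i=1\}$. The redundancy check is as in Step 1. The cost does not increase, because $b_t$ changes from $1$ to $0$.

\step{3}{Derive $\ol{p_{i,t}}$ for $i>t$}
Resolve $T_t$ with $\ol{p_{i,t}}\lor\ol{p_{t,t}}$, then with the clauses of Steps 1 and 2, and then with the units $\ol{p_{t,j}}$ for $j<t$. Every intermediate clause contains $\ol{p_{i,t}}$.

\step{4}{Derive $\ol v$ for $v=b_t$ and for $v=p_{t,j}$ with $j>t$}
Use $\{v=0,\ p_{t,t}=1\}$. The clauses that it touches but does not satisfy become units $\ol{p_{i,t}}$ with $i\neq t$, which we already have.

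\smallskip
After round $n$, resolving $T_i$ with units gives $b_i$ for every $i>n$. We also have the negations of all other blocking variables. Each round takes $O(mn)$ steps, so the total is $O(m^2n)$.

For \CLPR, suppose that an optimal assignment $\tau$ falsifies a clause added with witness $\sigma$. Then $\tau\circ\sigma$ is optimal for the new database and differs from $\tau$ in one variable. The costs are equal, so this variable is not blocking. Thus the restrictions of optimal assignments to the blocking variables never change. Each blocking variable of $\BPHP$ is $0$ in some optimal assignment, so none can be derived.
\end{proof}

\section{Separations}\label{sec:sep}

\subsection{The hierarchies are strict}

We hide extension variables behind a switch $z$ that only the stronger rule can turn on. This follows the idea of guarded extension variables of Yolcu and Heule~\cite{YH}.

\begin{thm}\label{thm:hier}
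Let $(P,P')$ be $(\SPR,\PR)$ or $(\PR,\SR)$.
\begin{enumerate}
\item There are formulas with $O(n\log n)$ clauses that have polynomial size $P'^-$ refutations and need $2^{\Omega(n)}$ steps in $P^-$.
\item There are instances of cost $1$ with $O(n\log n)$ clauses whose cost has polynomial size proofs in cost-$P'$, and needs $2^{\Omega(n)}$ steps in cost-$P$ and in MaxSAT resolution $+$ cost-$P$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be a balanced 3-XOR of large constant density that satisfies Lemma~\ref{lem:random}. Let $y_1,\dots,y_p$, with $p=O(n\log n)$, be enough variables for Lemma~\ref{lem:parity} with $d=3$. Write $E^*$ for the clause $E$ with all literals negated. Put $U=\{z\lor\ol{y_j}:j\in[p]\}$ and
\begin{align*}
G_1&=U\cup F\cup\{z\lor u_i\lor\ol{x_i},\ \ z\lor\ol{u_i}\lor x_i,\ \ \ol z\lor\ol{u_i}\ :\ i\in[n]\},\\
G_2&=U\cup\{z\lor E,\ \ \ol z\lor E^*\ :\ E\in F\}.
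\end{align*}

\emph{Upper bounds.} The unit $z$ is \PR for $G_1$, with witness $\{z\mapsto1,\ u_i\mapsto0\ (i\in[n])\}$. It is \SR for $G_2$, with witness $\{z\mapsto1,\ x_i\mapsto\ol{x_i}\ (i\in[n])\}$. In both cases the right side of \eqref{eq:red} is $F$, which is contained in the left side. Once $z$ is derived it subsumes $U$, so the $y_j$ can be defined by \LPR steps. Lemma~\ref{lem:parity} then refutes $F$ in the first case, and the parity system $\{E^*:E\in F\}$ in the second.

\emph{Lower bounds.} Let $\zeta$ fix the $x_i$, map $z$ and the $y_j$ to $0$, and map $u_i$ to $x_i$. Then $G_1\rs\zeta=G_2\rs\zeta=F$. By Lemma~\ref{lem:size} it suffices to show that \SPR witnesses are inert for $G_1$, and that \PR witnesses are inert for $G_2$. Let $C,\sigma,\alpha$ be as in the definition of inertness. Fix $x_i\notin\dom(\alpha)^+$. Both values of $x_i$ are consistent with $\alpha$, by Lemma~\ref{lem:local}.

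Suppose that $\sigma(z)=1$. For $G_1$, we have $u_i\notin\Var(C)$, because $\alpha$ falsifies $C\rs\zeta$ without assigning $x_i$. So $\sigma(u_i)=u_i$, and the clause $\ol z\lor\ol{u_i}$ shows that $\alpha$ forces $\ol{x_i}$. This is a contradiction. For $G_2$, the assignment $\alpha$ forces every $E^*\rs\sigma$. Lemma~\ref{lem:rigid}, applied to $x\mapsto\ol{\sigma(x)}$, shows that $\alpha$ forces $x_i\leftrightarrow\ol{\sigma(x_i)}$. This is impossible, since $\sigma(x_i)\in\{0,1,x_i\}$.

Hence $\zeta(\sigma(z))=0$, and $\alpha$ forces every clause of $F\rs\sigma$. Lemma~\ref{lem:rigid} gives the required equivalences for the $x$ variables. The clauses containing the literal $z$ give them for the $y$ and $u$ variables. This proves item 1.

\emph{MaxSAT.} For $G\in\{G_1,G_2\}$, take the instance $\{E\lor v:E\in G\}\cup\{\ol v\lor b\}$, whose only blocking variable is $b$. Its cost is $1$. In the refutation above, add $v$ to every clause and $v\mapsto0$ to every witness. This gives a cost-$P'$ derivation of $v$, and then of $b$.

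For the lower bound, extend $\zeta$ by $v,b\mapsto0$. As in the proof of Theorem~\ref{thm:main}, the cost condition makes $\alpha$ force $\zeta(\sigma(b))$ to be false. The clause $\ol v\lor b$ then does the same for $\zeta(\sigma(v))$. So $\alpha$ forces $G\rs{\zeta\circ\sigma}$, and the previous argument shows that the witness is inert.
\end{proof}

\begin{rem}\label{rem:frege}
Unsatisfiable parity systems have polynomial size Frege refutations, so $\SR^-$ does not simulate Frege. It does not simulate $\mathrm{DRAT}^-$ either, that is, $\LPR^-$ with deletion. Consider $F\cup\{\ol{y_j}:j\in[p]\}$, with $\zeta(y_j)=0$. Every witness is inert, so $\SR^-$ needs $2^{\Omega(n)}$ steps. With deletion we can remove the units and apply Lemma~\ref{lem:parity}. By~\cite[Corollary 5.5]{Chi}, $F$ itself already has short $\mathrm{DRAT}^-$ refutations.
\end{rem}

\subsection{\texorpdfstring{\CSR}{cost-SR} does not simulate MaxSAT resolution}

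The last lower bound has a different source. To derive a blocking variable, a \CSR proof must discard all optimal solutions in which that variable is false. We show that the cost condition alone can make this slow.

\begin{thm}\label{thm:newvars}
There are 3-CNF formulas $H_n$ of size $n^{O(1)}$ with $\cost(H_n^b)=3n$, such that MaxSAT resolution proves $\cost(H_n^b)\ge3n$ in $15n$ steps, while every \CSR proof of $\cost(H_n^b)\ge1$ has $\Omega(2^n/\log n)$ steps. The lower bound holds even if new variables are allowed and $\vdash_1$ is replaced by logical implication.
\end{thm}

A map $\theta:\{0,1\}^{3n}\to\{0,1\}^{3n}$ is a \emph{projection} if each output bit is a constant, an input bit, or a negated input bit.

\begin{lem}\label{lem:hash}
Let $n$ be large and $t=\lceil3\log_2(6n+2)\rceil+1$. There is an injective $h:\{0,1\}^n\to\{0,1\}^{3n}$, computed by a polynomial size circuit, such that:
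\begin{enumerate}
\item each output bit takes each value on at least $2^n/4$ inputs;
\item there is no projection $\theta$ with $2t$ distinct strings $w_1,\dots,w_t,w'_1,\dots,w'_t$ in the image of $h$ such that $w_j=\theta(w'_j)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a random polynomial of degree less than $2t$ over $\mathbb F_{2^{3n}}$, and restrict it to a copy of $\{0,1\}^n$. Its values are uniform and $2t$-wise independent. Injectivity fails with probability at most $2^{-n}$. By Chebyshev's inequality, item 1 fails with probability at most $12n2^{-n}$. For a fixed projection and $2t$ fixed distinct inputs, the equations in item 2 hold with probability $2^{-3nt}$. So item 2 fails with probability at most $(6n+2)^{3n}2^{2nt}2^{-3nt}\le2^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newvars}]
Let $H_n$ consist of the 3-CNF encoding of the circuit for $h$, with output variables $y_1,\dots,y_{3n}$, together with all unit clauses $y_l$ and $\ol{y_l}$. Let $b_l$ be the blocking variable of $\ol{y_l}$, and $b'_l$ that of $y_l$. The cost is $3n$. In an optimal assignment $b_l=y_l$ and $b'_l=\ol{y_l}$, all other blocking variables are $0$, and $\vec y$ lies in the image of $h$.

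For each $l$, MaxSAT resolution derives $b_l\lor b'_l$ and copies it into the soft clauses. It splits $\ol{b_l}$ on $b'_l$, merges to obtain $b'_l$, and merges this with $\ol{b'_l}$ to obtain $\bot$. These are five steps.

Now consider a \CSR derivation with databases $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. Total assignments below are over all variables of the derivation. Let $O_i$ be the set of values of $\vec y$ in assignments of cost $3n$ that satisfy $\Gamma_i$. Then $O_0$ is the image of $h$. By Lemma~\ref{lem:hash}(1), deriving a blocking variable requires removing at least $2^n/4$ strings. It therefore suffices to show that $Z=O_i\setminus O_{i+1}$ always has fewer than $t$ elements. Resolution and weakening remove nothing, so let the step add $C$ with witness $\sigma$.

For each $w\in Z$, choose an optimal $\tau_w$ for $\Gamma_i$ with $\vec y=w$. It falsifies $C$. Hence $\tau_w\circ\sigma$ satisfies $\Gamma_{i+1}$ and has cost at most $3n$, so its cost is exactly $3n$. Let $w'\in O_{i+1}$ be its value of $\vec y$. The function
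\[
\Lambda(\tau)=\cost(\tau\circ\sigma)-\cost(\tau)
\]
is affine in the values of the variables. It is at most $0$ on all extensions of $\ol C$, and it is $0$ at every $\tau_w$.

Suppose that coordinate $l$ is not constant on $Z$. Then $b_l$ takes both values among the $\tau_w$, so $b_l\notin\Var(C)$. Its coefficient in $\Lambda$ must be $0$, since otherwise flipping it in a suitable $\tau_w$ would make $\Lambda$ positive. The term $-\cost(\tau)$ contributes $-1$ to this coefficient. So $\sigma(b)=b_l$ for some blocking variable $b$. Consequently $w_l=(\tau_w\circ\sigma)(b)$ for all $w\in Z$. Since $\tau_w\circ\sigma$ is optimal, this value is a constant, a bit of $w'$, or a negated bit of $w'$, according to the choice of $b$ alone.

The remaining coordinates are constant on $Z$. Thus a single projection $\theta$ satisfies $w=\theta(w')$ for all $w\in Z$. In particular the strings $w'$ are distinct, and they lie outside $Z$. Lemma~\ref{lem:hash}(2) gives $|Z|<t$.
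\end{proof}

In the other direction, MaxSAT resolution does not simulate \CPR~\cite[Section 6.1]{BBBL}. So MaxSAT resolution and \CSR are incomparable.

\section{Conclusions and open problems}\label{sec:concl}

We proved exponential size lower bounds for all the redundancy calculi of~\cite{BBBL} and for their SAT counterparts, and we separated the levels from \SPR upward. The following questions remain.
\begin{enumerate}
\item Are random $k$-CNFs of constant density in the usual model hard for $\SR^-$? We have not proved this. Proposition~\ref{prop:sparse} shows that a proof cannot treat CNF and XOR alike, as ours does.
\item Is there a superpolynomial lower bound when input clauses may be deleted? By~\cite{Chi}, this is the same problem for all the SAT systems from $\LPR^-$ to $\SR^-$.
\item Our formulas are obtained probabilistically, and the constant $c$ in Theorem~\ref{thm:main} is very large. Are there explicit hard formulas for $\SR^-$? Does the dependence on the density match the one for resolution?
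\end{enumerate}

\end{document}
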